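\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Opt}{\mathsf O}
\newcommand{\Mbar}{\overline{\mathsf M}}
\newcommand{\gl}{\mathsf{gl}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\vir}{\mathsf{vir}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\trop}{\mathsf{trop}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\LogCH}{LogCH}
\DeclareMathOperator{\LogGW}{LogGW}
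\DeclareMathOperator{\PP}{PP}

\title[Exact log splitting and loop theorems]{Exact splitting and loop theorems in logarithmic Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove splitting and loop theorems for the pierced logarithmic Gromov--Witten classes of every projective strict normal crossings pair, without the nilpotent factor in the formula of Herr, Holmes and Spelier. Our formulas use auxiliary markings, and we show that no bivariant pullback gives a formula without them. We deduce that the pullback of a genus $g$ class along the loop gluing map is computed by primary genus $g-1$ classes of the same target.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The virtual class of the space of stable maps to a smooth projective variety $X$ restricts to the boundary in a simple way. Its pullback along a gluing map $\gl$ is obtained by taking the virtual class for the normalised curve and intersecting with the diagonal $\Delta_X$ \cite{Beh}. These identities are the splitting and loop axioms, and they relate invariants of different genera.

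If $X$ has a boundary divisor, the two branches at a node have opposite contact orders. A logarithmic version of the axioms therefore needs negative contact orders. Herr, Holmes and Spelier \cite{HHS} build such a theory from the pierced curves of \cite{HS}, whose legs have finite length. For discrete data $\Lambda$ they construct a proper moduli space $\M_\Lambda=\M_\Lambda(X)$ with a virtual class in log Chow homology. Their gluing theorem \cite[Theorem 7.4.1]{HHS} is
\begin{equation}\label{eq:HHS}
s_+s_-\,\gl^![\M_\Lambda]^\vir=\sum_{\Xi\in\gl^*\Lambda}c_+^\Xi c_-^\Xi\,\Delta_X^![\M_\Xi]^\vir .
\end{equation}
Here $\Xi$ runs over the discrete data of the normalised curve, the $c_\pm^\Xi$ are positive integers, and $s_+s_-$ is a piecewise polynomial.

Whenever the glued edge has non-zero contact order, $s_+s_-$ is nilpotent. For instance, if $\gl^![\M_\Lambda]^\vir$ is a zero-cycle, then on all such components \eqref{eq:HHS} reads $0=0$. The factor is removed in \cite{HHS} in two situations: when $X$ has a suitable torus action, and for the separating gluing map after passing to a log alteration of $X$ that depends on $\Lambda$. The purpose of this paper is to remove it for both gluing maps and for every projective strict normal crossings pair.

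\subsection{Combs}
The virtual class is defined by a piecewise polynomial. Each leg with a negative contact order contributes a factor $r$, the distance from its tip to the boundary of the tropical target. Edges contribute no such factor, and this discrepancy produces $s_+s_-$. It cannot be repaired by multiplying with further piecewise polynomials.

Suppose, however, that we prolong the leg by a contracted rational tail, attached along an edge of length $\rho$. The factor becomes $\max(r-\rho,0)$. We multiply by $\min(\rho,K)$, for a piecewise linear function $K\ge0$, and push forward along the map forgetting $\rho$. The result turns out to be $\min(r,K)$, which need not be divisible by $r$. Thus an edge length, which is a function on the moduli of curves, can stand in for a distance in the target. We arrange such tails into trees that we call \emph{combs}.

\subsection{Main results}
Let $X$ be a smooth projective complex variety with strict normal crossings boundary $D_1+\dots+D_k$. For $\Xi\in\gl^*\Lambda$, let $\Xi_\emptyset$ be $\Xi$ together with four more markings of contact order zero, two for each of the legs to be glued.

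\begin{theorem}[Theorem \ref{thm:A}]
For both the splitting and the loop gluing map,
\[
\gl^![\M_\Lambda]^\vir=\sum_{\Xi\in\gl^*\Lambda}\Delta_X^!\,\tau_*\bigl(\theta_+\theta_-\cap[\M_{\Xi_\emptyset}]^\vir\bigr)
\]
in log Chow homology.
\end{theorem}

The $\theta_\pm$ are the explicit functions \eqref{eq:theta} of the lengths of the contracted tails that carry the new markings, and $\tau$ removes these tails. No group action is needed, and the target is not modified.

One might hope to avoid the new markings by replacing $\Delta_X^!$ in \eqref{eq:HHS} with a reduced pullback. This is discussed in \cite[\S7.3.1]{HHS}, where it is noted that no bivariant construction of such a pullback is known. We show that no bivariant operator has the required property.

\begin{proposition}[Proposition \ref{prop:example}]
There are $X$, $\Lambda$ and $\Xi$ such that the $\Xi$-component of $\gl^![\M_\Lambda]^\vir$ is non-zero, but every bivariant operator for $\Delta_X$ annihilates $[\M_\Xi]^\vir$.
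\end{proposition}

Finally we turn to the classes $\LogGW(\Lambda,\gamma)$ on the moduli space of stable pierced curves. Neither the logarithmic diagonal nor the condition that a tail is contracted is visible on this space. We express the first using longer combs, which give discrete data $\Xi_J$ for $J\subset\{1,\dots,k\}$. We express the second using markings that carry an ample class $H$. Write $X_J=\bigcap_{j\in J}D_j$, and let $i$ be the strict log map whose underlying map is the classical gluing map.

\begin{theorem}[Theorem \ref{thm:B} and Proposition \ref{prop:full}]
Let $\beta$ be the curve class of $\Lambda$, let $d=\beta\cdot H$, and write $\binom xd=\sum_mc_mx^m$. Then
\begin{multline*}
i^!\LogGW(\Lambda,\gamma)=\sum_{\Xi\in\gl^*\Lambda}\sum_{J}\sum_{m_+,m_-=0}^d(-1)^{|J|}c_{m_+}c_{m_-}\\
\varpi_*\Bigl(\Theta_J^{\mathbf m}\cap\LogGW\bigl(\Xi_J^{\mathbf m},\gamma\otimes[\Delta_{X_J}]\otimes H^{\otimes(m_++m_-)}\bigr)\Bigr).
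\end{multline*}
Here $\Xi_J^{\mathbf m}$ is $\Xi_J$ with $m_++m_-$ further markings, $\Theta_J^{\mathbf m}$ is an explicit piecewise polynomial on the moduli space of stable curves, and $\varpi$ forgets the auxiliary markings. The class $\gl^!\LogGW(\Lambda,\gamma)$ is recovered by applying this formula with one additional unit insertion.
\end{theorem}

In homology, the ordinary K\"unneth decomposition of $[\Delta_{X_J}]$ writes the right hand side in terms of primary classes of $X$ itself. For the loop gluing map these all have genus $g-1$. For the separating map they have the genera of the two components, but more markings, so in that case the formula does not by itself give an induction on $(g,n)$.

\subsection{Comparison to previous constructions}
We take from \cite{HHS} the moduli spaces, their obstruction theories, and the compatibility of those obstruction theories with gluing. Section \ref{sec:background} states precisely what we use.

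For the logarithmic double ramification cycle an exact loop formula is due to Spelier \cite{Spe}. The function $\max(z_--z_+,0)$ in our Appendix \ref{sec:example} is the one that appears there. For a smooth divisor, Fan, Wu and You \cite{FWY} found that the classical loop axiom fails, and You \cite{You} corrected it using mid-age invariants of root stacks. The gluing results of \cite{ACGS,Wu,Gro} concern the classes attached to individual tropical types of punctured maps.

Maulik and Ranganathan \cite{MR} reduce insertions from blowups of the evaluation space to ordinary insertions, as part of a degeneration algorithm that reconstructs log invariants from absolute invariants of strata. Johnston \cite{Joh} expresses the punctured classes of a log modification of $X$ through the classes of tropical types in $X$. Our combs serve a related purpose. They give a closed formula that involves only one target and only its pierced virtual classes.

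Several of our tools have classical sources. Lemma \ref{lem:int} is in the spirit of Brion's pushforward of piecewise polynomials \cite{Bri}. The treatment of contracted components follows \cite{Beh,Cos}. The logarithmic diagonal is that of \cite{KS}. Kontsevich and Manin \cite{KM} use divisor insertions to account for components contracted by stabilisation, and Step 4 in Section \ref{sec:proofB} is a logarithmic version of that idea.

\section{Background and conventions}\label{sec:background}

\subsection{Logarithmic targets}
We keep $X$, $D_j$ and $X_J$ as above. A contact order is a vector $a\in\Z^k$, and we call it \emph{negative} if at least one entry is negative. In \cite{HHS} a contact order also selects a connected component of a stratum, so our moduli spaces are disjoint unions of theirs. We tropicalise using $X\to[\A^k/\G_m^k]$. The Artin fan of $X$ is \'etale over this stack, so the choice does not affect virtual classes.

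\subsection{Logarithmic intersection theory}
Chow groups have rational coefficients. A \emph{model} of a log stack $S$ is a log alteration $S'\to S$. The group $\LogCH_*(S)$ is the colimit of $\CH_*(S')$ over locally free models, under Gysin pullback. By pushforward, a class $\alpha$ has a \emph{component} $\alpha_{S'}\in\CH_*(S')$ on every model. It is determined by its components on any cofinal system of models. Proper pushforward is computed on components; the result lies in the colimit by weak semistable reduction \cite{AK}.

Log lci pullbacks are those of \cite[Appendix D]{HHS}. For a strict map they are computed on components by the usual Gysin map. For a log curve $C\to S$, the component of the pullback of $\alpha$ on $C\times_SS'$ is the flat pullback of $\alpha_{S'}$. Virtual pullbacks commute with one another and with proper pushforward, by \cite{Man} and \cite[Appendix B]{HHS}. As in \cite{HHS}, all arguments apply equally in Borel--Moore homology.

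\subsection{Homological piecewise polynomial functions}
We abbreviate piecewise linear and piecewise polynomial to PL and PP, and we write $(x)^+=\max(x,0)$.

Let $T$ be a finite cone stack with Artin fan $\cA$. Let $\partial T$ be a subcone stack, and $\cB\subset\cA$ the closed substack corresponding to its complement. By \cite[Theorem 59]{PRSS} there is an isomorphism
\[
\Psi\colon\{F\in\PP(T):F|_{\partial T}=0\}\longrightarrow\LogCH_*(\cB).
\]
On each locally free model there is a similar isomorphism between strict PP functions and $\CH_*$. These maps are compatible with strict smooth pullback and with pushforward along closed immersions \cite[Appendix C]{HHS}. In particular,
\begin{equation}\label{eq:inj}
\LogCH_*(\cB)\to\LogCH_*(\cA)\quad\text{is injective,}
\end{equation}
and the same holds for $\CH_*$ on each locally free model.

A PL function $\theta\ge0$ defines a rational pseudo-divisor on a model, supported on the closed locus $\{\theta>0\}$. We regard $\theta\cap\alpha$ as a class on this locus. By \eqref{eq:inj}, the equality $\theta\cap\Psi(F)=\Psi(\theta F)$ holds there.

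\subsection{Pierced maps}
We recall the constructions of \cite[\S\S3--5]{HHS}. The stack $\M_{g,n}$ of pierced curves is the stack of prestable curves with one more free generator $\ell_i$ of the log structure for each marking. This generator maps to $0$ in the structure sheaf, and its line bundle is the tangent line at the marking. We write $\M^\st_{g,n}$ for the stable locus.

Fix $\Lambda=(g,n,\beta,(a_i)_i)$. Let $T_\Lambda$ be the cone stack of stable balanced tropical maps to $\R_{\ge0}^k$ with these data. Their vertices are labelled by effective curve classes. The $i$th leg has length $\ell_i$ and tip $z_i\in\R^k_{\ge0}$. Put
\[
r_i=\min_{j:\,a_{ij}<0}\frac{z_{ij}}{|a_{ij}|},\qquad V_\Lambda=\prod_{i}\ell_i\prod_{a_i\text{ negative}}r_i .
\]
If $a_i$ is not negative, our convention is $r_i=\infty$. The boundary of $T_\Lambda$ is $\{V_\Lambda=0\}$.

Let $\cB_\Lambda$ be the closed substack of the Artin fan of $T_\Lambda$ cut out by the $\ell_i$ and by the $z_{ij}$ with $a_{ij}<0$. Let $\fB_\Lambda$ be its fibre product with $\M_{g,n}$ over the tropicalisation of $\M_{g,n}$. There are strict maps
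\[
\M_\Lambda\longrightarrow\fB_\Lambda\longrightarrow\cB_\Lambda .
\]
The second is smooth. The first parametrises lifts $f\colon C\to X$ of the universal map $C\to[\A^k/\G_m^k]$ that have the prescribed curve classes. It carries the obstruction theory given by the cohomology of $f^*T_X^{\log}$. Let $\trop^!$ be the composite pullback. For a PP function $F$ vanishing on the boundary we write
\[
[\M_\Lambda]_F=\trop^!\Psi(F),\qquad\text{so that}\qquad[\M_\Lambda]^\vir=[\M_\Lambda]_{V_\Lambda}.
\]
Let $\gamma$ be a class on the product of the strata $X_{\{j\,:\,a_{ij}\neq0\}}$, and let $\pi$ denote stabilisation. Then
\[
\LogGW(\Lambda,\gamma)=\pi_*\bigl(\ev^*\gamma\cap[\M_\Lambda]^\vir\bigr)\in\LogCH_*(\M^\st_{g,n}).
\]
We also allow discrete data for curves with two ordered connected components. All the spaces above are then products.

\begin{lemma}\label{lem:contract}
Let $\fB'\to\fB_\Lambda$ be a morphism, and let $C$ be the pullback of the universal curve. Let $c\colon C'\to C$ be a map of prestable curves over $\fB'$ contracting trees of rational components labelled by the class $0$. Then the stack of lifts to $X$ of $C'\to C\to[\A^k/\G_m^k]$ with the prescribed classes is $\M_\Lambda\times_{\fB_\Lambda}\fB'$, and its obstruction theory is pulled back from $\M_\Lambda$.
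\end{lemma}
\begin{proof}
As $X$ is projective, a lift is constant on the fibres of $c$. Since $Rc_*\mathcal O_{C'}=\mathcal O_C$, it factors uniquely through $c$, and the projection formula identifies the obstruction theories.
\end{proof}

\subsection{Gluing}
Let $\gl\colon\M_\Gamma\to\M_{g,n}$ be a gluing map, where $\M_\Gamma$ is $\M_{g-1,n+2}$ or $\M_{g_1,n_1+1}\times\M_{g_2,n_2+1}$. It joins two legs $q_\pm$ into an edge of length $\ell_++\ell_-$. By \cite[\S\S7.1--7.2]{HHS},
\[
\gl^*\M_\Lambda=\bigsqcup_{\Xi\in\gl^*\Lambda}\M_{\Lambda|\Xi},\qquad\M_{\Lambda|\Xi}=\M_\Xi\times_{X\times X}X,
\]
with fibre products taken in fs log stacks. The set $\gl^*\Lambda$ is finite. In each $\Xi$ the legs $q_\pm$ have contact orders $\pm b$ for some $b\in\Z^k$. We write $\ell_\pm,z_\pm,r_\pm$ for the functions attached to these legs. We regard $V_\Lambda$ as a function on $T_\Xi$ by using the other $n$ legs.

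\begin{proposition}[{\cite[\S\S7.3--7.4]{HHS}}]\label{prop:input}
Let $F$ be a PP function on $T_\Xi$ that vanishes on the boundary and equals $\ell_+\ell_-V_\Lambda$ on $\{z_+=z_-\}$. Then the restriction of $\gl^![\M_\Lambda]^\vir$ to $\M_{\Lambda|\Xi}$ is $\Delta_X^![\M_\Xi]_F$.
\end{proposition}
\begin{proof}
The tropicalisation of $\M_{\Lambda|\Xi}$ is $\{z_+=z_-\}$. Steps 1--4 of \cite[\S7.4]{HHS} establish identities of Gysin maps: $\trop^!$ intertwines $\gl^!$ and $\Delta_X^!$ with their tropical counterparts. By the proof of \cite[Theorem 7.3.1]{HHS}, these counterparts are restriction followed by multiplication by $\ell_+\ell_-$, and restriction, respectively. So both classes are $\trop^!\Psi(\ell_+\ell_-V_\Lambda)$.
\end{proof}

\section{Combs}

In this section we show that the pierced virtual classes determine the class attached to the function
\begin{equation}\label{eq:F}
F_\Xi=\min(\ell_+,r_-)\,\min(\ell_-,r_+)\,V_\Lambda ,
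\end{equation}
which vanishes on the boundary of $T_\Xi$. We first compute tropically, and then lift to the logarithmic setting.

\subsection{Forgetting a length}
Let $\Opt$ be the origin of $\A^1$, with the log structure induced from the toric one. Let $T$ be a finite cone stack, and let $t$ be the coordinate on the second factor of $T\times\R_{\ge0}$. A PP function $F$ with $F|_{t=0}=0$ defines a class on $\cA\times B\G_m$. We pull this class back to $\cA\times\Opt$ and push it forward to $\cA$. We denote the result by
\[
\textstyle\int_tF\in\LogCH_*(\cA)=\PP(T).
\]
Suppose $F$ also vanishes over $\partial T$. Then by \eqref{eq:inj} its class on $\cB\times\Opt$ pushes forward to $\Psi(\int_tF)$ already in $\LogCH_*(\cB)$.

\begin{lemma}\label{lem:int}
The operator $\int_t$ is $\PP(T)$-linear. Let $K,L\ge0$ be PL functions on $T$.
\begin{enumerate}
\item For every PP function $G$ on $T\times\R_{\ge0}$ we have $\int_t tG=G|_{t=0}$.
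\item We have $\int_t(L-t)^+\min(t,K)=\min(L,K)$.
\item Let $G\in\PP(T)$ be such that $G\min(t,K)$ vanishes over $\partial T$. Then the class of $G\min(t,K)$ has component zero on $\cB'\times B\G_m$ for every model $\cB'$ of $\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
Linearity is the projection formula. The line bundle of $t$ is trivial on $\cA\times\Opt$, so $\int_t tF=0$ whenever $F|_{t=0}=0$. We also have $\int_t(t-K)^+=1$. Indeed, on each model of $\cA$ this is a class of top dimension, so it can be computed over the open points. There $K=0$, and the class of $t$ is $[\Opt]$.

Writing $tG=t(G-G|_{t=0})+t\,G|_{t=0}$ now gives (1). For (2), put $M=\min(L,K)$. Checking on the intervals $[0,M]$, $[M,L]$ and $[L,\infty)$ gives
\[
(L-t)^+\min(t,K)=t(L-t)-(L-t)(t-M)^++M(t-L)^+ .
\]
Applying $\int_t$ yields $L-L+M$.

For (3), let $\cA'$ be a locally free model of $\cA$ on which $G$ is strict. The component of $\Psi(\min(t,K))$ on $\cA'\times B\G_m$ has top dimension and vanishes over the open points, so it is zero. The claim follows from the projection formula and \eqref{eq:inj}.
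\end{proof}

\subsection{Tropical combs}\label{sec:tropcomb}
Let $e_j$ be the standard basis of $\Z^k$. For $J\subset\{1,\dots,k\}$ put $e_J=\sum_{j\in J}e_j$.

\begin{definition}
Let $a\in\Z^k$. The \emph{comb} of type $(a,J)$ is the following rooted trivalent tree (Figure \ref{fig:comb}).
\begin{itemize}
\item Its \emph{spine} is a path with vertices $w_j$, for $j\in\{0\}\cup J$ in increasing order. The \emph{root} edge, of length $\lambda$, ends at $w_0$. For $j\in J$, the spine edge ending at $w_j$ has length $\sigma_j$.
\item At each $w_j$ there is a \emph{tooth}: an edge of length $\rho_j$ leading to a vertex with two legs. Their contact orders are $a$ and $0$ if $j=0$, and $-e_j$ and $0$ if $j\in J$.
\item The last spine vertex carries a leg $y$ of contact order $e_J$.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (-2,0)--(0,0) node[midway,below]{$\lambda$};
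\draw (0,0)--(2.5,0) node[midway,below]{$\sigma_1$};
\draw (2.5,0)--(5,0) node[midway,below]{$\sigma_2$};
\draw[->] (5,0)--(6.3,0) node[right]{$e_1+e_2$};
\foreach \x/\n/\lab in {0/0/a,2.5/1/-e_1,5/2/-e_2}{
 \fill (\x,0) circle (2pt) node[below]{$w_{\n}$};
 \fill (\x,1) circle (2pt);
 \draw (\x,0)--(\x,1) node[midway,right]{$\rho_{\n}$};
 \draw[->] (\x,1)--(\x-.5,1.5) node[above]{$\lab$};
 \draw[->] (\x,1)--(\x+.5,1.5) node[above]{$0$};}
\end{tikzpicture}
\caption{The comb of type $(a,\{1,2\})$. Edges are labelled by lengths and legs by contact orders.}\label{fig:comb}
\end{figure}

Let $\Xi_J$ be obtained from $\Xi$ by replacing $q_\pm$ with the legs of the comb of type $(\pm b,J)$. Each comb edge determines the set $A$ of legs beyond it. A stable tropical map has at most one edge cutting off a subgraph of genus $0$ and class $0$ whose legs are exactly $A$. The length of this edge, taken to be $0$ if there is none, is a PL function on $T_{\Xi_J}$. We denote these functions by $\lambda_\pm$, $\rho_{\pm,j}$ and $\sigma_{\pm,j}$. Put
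\begin{equation}\label{eq:theta}
\theta_\pm=\begin{cases}\min(\lambda_\pm,\rho_{\mp,0})&\text{if $\mp b$ is negative,}\\ \lambda_\pm\,\rho_{\mp,0}&\text{otherwise,}\end{cases}
\end{equation}
and
\begin{equation}\label{eq:Theta}
\Theta_J=\theta_+\theta_-\prod_{j\in J}\sigma_{+,j}\,\sigma_{-,j}\min(\rho_{+,j},\rho_{-,j}).
\end{equation}
This function vanishes unless the tropical curve contains both combs as subtrees of class $0$. On $T_\Xi$ we put $\mu_J=\prod_{j\in J}\min(z_{+,j},z_{-,j})$.

Consider a tropical map containing both combs. Cutting it at the vertices $w_0$ gives a point of $T_\Xi$ with $\ell_\pm=\lambda_\pm$, whose tips $z_\pm$ are the positions of these vertices. Let $t_1,\dots,t_N$ be the lengths of the remaining edges and legs of the combs.

Balancing determines all slopes on a comb. The zeroth tooth has slope $\pm b$, and the $j$th has slope $-e_j$. The spine edge ending at $w_j$ has slope $\sum_{j'\in J,\,j'<j}e_{j'}$. In particular the $j$th coordinate of $w_j$ is $z_{\pm,j}$. The function $r$ at a negative comb leg of length $\ell$ is therefore
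\begin{equation}\label{eq:rcomb}
r_\pm-\rho_{\pm,0}-\ell\qquad\text{or}\qquad z_{\pm,j}-\rho_{\pm,j}-\ell ,
\end{equation}
on the zeroth and the $j$th tooth respectively. A point of $T_\Xi\times\R_{\ge0}^N$ gives a map to $\R^k_{\ge0}$ exactly when all the functions \eqref{eq:rcomb} are non-negative.

Let $W_J$ be the extension of $\Theta_JV_{\Xi_J}$ by zero from this region to $T_\Xi\times\R^N_{\ge0}$. Thus each factor \eqref{eq:rcomb} is replaced by its positive part. The PP function $W_J$ vanishes when any $t_i$ is $0$, and it vanishes over $\{\mu_JV_\Xi=0\}\subset T_\Xi$.

\begin{lemma}\label{lem:tropcomb}
We have $\int_{t_1}\cdots\int_{t_N}W_J=\mu_JF_\Xi$.
\end{lemma}
\begin{proof}
The order of the integrations is immaterial, by functoriality of pushforward. Every comb leg length and every spine length is a factor of $W_J$. So is $\rho_{\pm,0}$ when $\pm b$ is not negative. By Lemma \ref{lem:int}(1), integrating these variables deletes the corresponding factors and sets the variables to zero elsewhere.

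Each remaining variable $\rho$ now occurs in exactly two factors. One is $(L-\rho)^+$, with $L=r_\pm$ for $\rho=\rho_{\pm,0}$ and $L=z_{\pm,j}$ for $\rho=\rho_{\pm,j}$. The other is $\min(\rho,K)$, with $K\geq0$ independent of $\rho$. By Lemma \ref{lem:int}(2), integration deletes the first factor and substitutes $L$ for $\rho$ in the second. Doing this for one variable at a time turns $\theta_\pm$ into $\min(\ell_\pm,r_\mp)$, and $\min(\rho_{+,j},\rho_{-,j})$ into $\min(z_{+,j},z_{-,j})$.
\end{proof}

\subsection{Logarithmic combs}
Let $S_J\subset\M_{\Xi_J}$ be the strict closed substack cut out by the lengths of all comb edges. It parametrises maps whose source contains both combs as contracted subcurves, and $\Theta_J\cap[\M_{\Xi_J}]^\vir$ is a class on it. Let $\M_\Xi^J\subset\M_\Xi$ and $\cB^J_\Xi\subset\cB_\Xi$ be cut out by the $z_{\pm,j}$ for $j\in J$. Thus $\M^J_\Xi$ is the locus where both $q_\pm$ map to $X_J$.

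\begin{proposition}\label{prop:comb}
Removing the combs, and regarding the root edges as legs, defines a proper log map $\tau\colon S_J\to\M_\Xi^J$. In $\LogCH_*(\M_\Xi^J)$ we have
\[
\tau_*\bigl(\Theta_J\cap[\M_{\Xi_J}]^\vir\bigr)=\mu_J\cap[\M_\Xi]_{F_\Xi}.
\]
\end{proposition}
\begin{proof}
Let $\mathcal S\subset\cB_{\Xi_J}$ and $\mathfrak S\subset\fB_{\Xi_J}$ be cut out by the same lengths. Suppose that $j\in J$ or $\pm b_j<0$. Then $z_{\pm,j}$ is at least the $j$th coordinate of the tip of a comb leg with negative $j$th slope, so it lies in the ideal of $\mathcal S$. Hence Section \ref{sec:tropcomb} identifies $\mathcal S$ with a closed substack of a model of $\cB_\Xi^J\times B\G_m^N$, and identifies $\Theta_J\cap\Psi(V_{\Xi_J})$ with $\Psi(W_J)$. Let $\mathcal S'$ be the pullback of $\mathcal S$ to $\cB_\Xi^J\times\Opt^N$.

The components of a comb are rational curves with three special points. They have no moduli, and their tangent lines at these points are constant. The line bundle of an edge length is the tensor product of the two tangent lines at the node. So the line bundles of $t_1,\dots,t_N$ are trivial. That of $\lambda_\pm$ is the tangent line of the remaining curve at $q_\pm$, which is the line bundle of $\ell_\pm$. Removing the combs therefore gives an isomorphism
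\[
\mathfrak S\cong\fB_\Xi\times_{\cB_\Xi}\mathcal S' .
\]

We next compare the universal maps to $[\A^k/\G_m^k]$. Each is given by the line bundles and sections attached to $k$ PL functions on the curve. On the curve with the combs removed these agree. Indeed, the groupified log structures agree, and a function with negative slope at $q_\pm$ gives the zero section near $q_\pm$ in both cases. By balancing, the line bundles have degree $0$ on every comb component, so the map factors through the contraction of the combs. Lemma \ref{lem:contract} now gives
\[
S_J\cong\M_\Xi\times_{\cB_\Xi}\mathcal S',
\]
compatibly with obstruction theories. The map $\tau$ is the first projection.

It follows that $\Theta_J\cap[\M_{\Xi_J}]^\vir$ is obtained by applying $\trop^!$, for $\M_\Xi\to\cB_\Xi$, to the class of $W_J$ on $\mathcal S'$. By Lemma \ref{lem:tropcomb}, the latter class pushes forward to $\Psi(\mu_JF_\Xi)$ on $\cB^J_\Xi$. Since $\trop^!$ commutes with proper pushforward, the formula follows.
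\end{proof}

\section{Gluing formula for virtual classes}

A comb with $J=\emptyset$ has three legs, of contact orders $\pm b$, $0$ and $0$, and $\Theta_\emptyset=\theta_+\theta_-$.

\begin{theorem}\label{thm:A}
For either gluing map, in $\LogCH_*(\gl^*\M_\Lambda)$ we have
\[
\gl^![\M_\Lambda]^\vir=\sum_{\Xi\in\gl^*\Lambda}\Delta_X^![\M_\Xi]_{F_\Xi}=\sum_{\Xi\in\gl^*\Lambda}\Delta_X^!\,\tau_*\bigl(\theta_+\theta_-\cap[\M_{\Xi_\emptyset}]^\vir\bigr).
\]
\end{theorem}
\begin{proof}
Suppose $z_+=z_-$. Then $z_++\ell_-b$ is the position of the vertex carrying $q_-$, so it lies in $\R^k_{\ge0}$. Hence $r_+\ge\ell_-$, and symmetrically $r_-\ge\ell_+$. So $F_\Xi=\ell_+\ell_-V_\Lambda$ on this locus, and Proposition \ref{prop:input} gives the first equality. The second is Proposition \ref{prop:comb} with $J=\emptyset$.
\end{proof}

\section{Gluing formula for Gromov--Witten classes}

\subsection{Statement}
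From now on $\gl\colon\M^\st_\Gamma\to\M^\st_{g,n}$ is a gluing map for stable curves. It factors as
\[
\M_\Gamma^\st\xrightarrow{\ p\ }\partial_\Gamma\xrightarrow{\ i\ }\M^\st_{g,n},
\]
where $i$ is strict and $p$ is an isomorphism on underlying stacks. Thus $i^!$ is the classical restriction to the boundary, carried out on all models at once. We compute $i^!$ first, and deduce $\gl^!$ in Section \ref{sec:full}.

Fix an ample line bundle $H$, put $d=\beta\cdot H$, and define $c_0,\dots,c_d\in\Q$ by $\binom xd=\sum_mc_mx^m$. For $\mathbf m=(m_+,m_-)$, let $\Xi_J^{\mathbf m}$ be $\Xi_J$ with two further sets $I_\pm$ of markings of contact order $0$, where $|I_\pm|=m_\pm$. When the curve is disconnected, an added marking may lie on either component, and we take the disjoint union over all choices.

On the corresponding moduli space of stable pierced curves we define $\Theta_J^{\mathbf m}$ by \eqref{eq:theta} and \eqref{eq:Theta}, reading the variables as follows. The variable of a comb edge with set of legs $A$ is the length of the edge cutting off a genus $0$ subcurve with markings exactly $A$, or $0$ if there is no such edge. For $\lambda_\pm$ this is measured after forgetting $I_\mp$. For all other variables it is measured after forgetting $I_+\cup I_-$.

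Let $\varpi$ be the map to $\partial_\Gamma$ that forgets $I_+\cup I_-$ and all comb legs except $y_\pm$, and then applies $p$ with $y_\pm$ in the role of $q_\pm$.

\begin{theorem}\label{thm:B}
In $\LogCH_*(\partial_\Gamma)$ we have
\begin{multline*}
i^!\LogGW(\Lambda,\gamma)=\sum_{\Xi\in\gl^*\Lambda}\ \sum_{J\subset\{1,\dots,k\}}\ \sum_{m_+,m_-=0}^d(-1)^{|J|}c_{m_+}c_{m_-}\\
\varpi_*\Bigl(\Theta_J^{\mathbf m}\cap\LogGW\bigl(\Xi_J^{\mathbf m},\gamma\otimes[\Delta_{X_J}]\otimes H^{\otimes(m_++m_-)}\bigr)\Bigr).
\end{multline*}
The class $[\Delta_{X_J}]\in\CH^*(X_J\times X_J)$ is inserted at $(y_+,y_-)$, the class $c_1(H)$ at each marking in $I_+\cup I_-$, and $1$ at the other comb legs.
\end{theorem}

The proof needs two lemmas.

\subsection{The logarithmic diagonal}

\begin{lemma}\label{lem:diag}
For $\alpha\in\LogCH_*(\M_\Xi)$, the pushforward of $\Delta_X^!\alpha$ to $\M_\Xi$ is
\[
\sum_J(-1)^{|J|}\,(\ev_+,\ev_-)^*[\Delta_{X_J}]\cap(\mu_J\cap\alpha),
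\]
where the term indexed by $J$ is formed on $\M_\Xi^J$.
\end{lemma}
\begin{proof}
Let $Y\to X\times X$ be the fibre product of the blowups along the $D_j\times D_j$. It is a smooth log blowup, and its exceptional divisors $E_j$ correspond to the functions $\min(z_{+,j},z_{-,j})$. The diagonal lifts to a strict closed immersion $\delta\colon X\to Y$. On models of $\M_\Xi$ that map to $Y$, the operator $\Delta_X^!$ is the usual Gysin map of $\delta$. So it suffices to compute the class of $\delta(X)$ in $Y$.

Let $Y_J\subset\bigcap_{j\in J}E_j$ be the preimage of $\Delta_{X_J}$. Choose \'etale coordinates $(u_j,v)$ on $X$, with $u_j$ an equation for $D_j$. Up to exchanging $u_j$ with $u'_j$ for some $j$, a chart of $Y$ is given by $u_j'=s_ju_j$. In this chart $Y_J$ has equations
\[
u_j=0\quad(j\in J),\qquad u_j(s_j-1)=0\quad(j\notin J),\qquad v=v'.
\]
It is a reduced complete intersection of codimension $\dim X$. Hence $[Y_J]$ acts on $\alpha$ as the term indexed by $J$, without its sign.

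Let $Z_{J'}$ be the closure of the preimage of the diagonal of the open stratum of $X_{J'}$. The equations show that $[Y_J]=\sum_{J'\supset J}[Z_{J'}]$ and that $Z_\emptyset=\delta(X)$. M\"obius inversion gives $[\delta(X)]=\sum_J(-1)^{|J|}[Y_J]$.
\end{proof}

\subsection{Forgetting a marking}
Let $\Lambda$ be any discrete data, and let $\Lambda'$ be obtained by adding a marking $x$ of contact order $0$. Let $\pi_C\colon C\to\M_\Lambda$ be the universal curve, with its usual log structure as a marked log curve. Forgetting $x$ and recording its image gives a map $h\colon\M_{\Lambda'}\to C$. For a vertex $v$, let $d_v$ be the degree of $H$ on the class labelling $v$.

\begin{lemma}\label{lem:forget}
\leavevmode
\begin{enumerate}
\item The classes $h_*[\M_{\Lambda'}]^\vir$ and $\pi_C^*[\M_\Lambda]^\vir$ agree away from the markings of $C$.
\item Let $\phi$ be a PL function on the universal tropical curve over $T_\Lambda$ that is constant along every leg. Then
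\[
(\pi_Ch)_*\bigl(\phi\cdot\ev_x^*c_1(H)\cap[\M_{\Lambda'}]^\vir\bigr)=\Bigl(\sum_vd_v\,\phi(v)\Bigr)\cap[\M_\Lambda]^\vir .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For stable curves labelled by curve classes, the stack with one more marking is the universal curve \cite{Cos}. Let $t_i$ be the PL function on $C$ measuring distance along the $i$th leg. When $x$ is added, the $i$th leg keeps its tip and its length becomes $\ell_i-t_i$. So $\fB_{\Lambda'}$ is obtained from the universal curve over $\fB_\Lambda$ by imposing the conditions $\ell_i-t_i>0$ and adjoining the free generator $\ell_x$.

The PL functions defining the map to $[\A^k/\G_m^k]$ are pulled back under the contraction that forgets $x$. So are their line bundles and sections; near a leg of negative slope the sections vanish on both curves. By Lemma \ref{lem:contract}, $\M_{\Lambda'}$ is the pullback of $\M_\Lambda$ to $\fB_{\Lambda'}$, compatibly with obstruction theories.

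Forgetting the free generator $\ell_x$ deletes the factor $\ell_x$ from $V_{\Lambda'}$. Thus $h_*[\M_{\Lambda'}]^\vir$ is the class on $C$ of $\prod(\ell_i-t_i)^+\prod r_i$, whereas $\pi_C^*[\M_\Lambda]^\vir$ is the class of $V_\Lambda$. At most one $t_i$ is non-zero at any point, so the second function minus the first is
\[
\sum_i\min(t_i,\ell_i)\,V_\Lambda/\ell_i .
\]
The $i$th term is supported on the $i$th marking, which proves (1). Moreover, by Lemma \ref{lem:int}(3), the two classes have the same component on any model of $C$ obtained by altering the base and subdividing edges only.

For (2), take a sufficiently fine locally free model $\cA'$ of the Artin fan of $T_\Lambda$. Over it we can subdivide the edges of the tropical curve so that a multiple of $\phi$ becomes strict. This gives a family of nodal curves $C'$ over the smooth stack $\mathfrak A'$, the pullback of $\cA'$ to the stack of prestable curves. Let $\M'$ be the corresponding model of $\M_\Lambda$. By the previous paragraph, the component on $\M'$ of the left side of (2) is the first Chern class of the Deligne pairing $\langle\mathcal O(\phi),f^*H\rangle$ \cite{Del}, capped with the component of $[\M_\Lambda]^\vir$.

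We may compute this pairing universally, on the smooth stack of line bundles of multidegree $(d_v)$ on $C'/\mathfrak A'$. There the divisor of $\phi$ is vertical, because $\phi$ is constant along legs. Over the generic point of a boundary divisor it equals $\sum_v\phi(v)[C'_v]$, with $\phi(v)$ evaluated on the generator of the corresponding ray. The pairing is therefore the line bundle of the PL function $\sum_vd_v\phi(v)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}
We suppress $\ev^*$ from the notation. There are four steps.

\medskip\noindent\textbf{Step 1: pass to prestable curves.}
We claim that $i^!\pi_*\alpha=p_*\pi_*\gl^!\alpha$ for all $\alpha\in\LogCH_*(\M_\Lambda)$.

Fix a model of $\M_{g,n}^\st$ and a model $\M'$ of $\M_\Lambda$ mapping to it. The prestable gluing map is the composite of the strict map to a node of the universal curve with the projection of that curve. So the component of $\gl^!\alpha$ on $\gl^*\M'$ is the classical Gysin pullback of $\alpha_{\M'}$. Stabilisation pulls back the smoothing parameter of a node to the product of the smoothing parameters of the chain of nodes above it. Hence this component pushes forward to $i^!\alpha_{\M'}$, exactly as in the proof of the isogeny axiom in \cite{Beh}. This proves the claim.

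\medskip\noindent\textbf{Step 2: insert the combs.}
Combining Step 1 with Theorem \ref{thm:A}, Lemma \ref{lem:diag} and Proposition \ref{prop:comb} gives
\begin{equation}\label{eq:step2}
i^!\LogGW(\Lambda,\gamma)=\sum_{\Xi,J}(-1)^{|J|}(p\pi\tau)_*\bigl(\gamma\cdot[\Delta_{X_J}]\cdot\Theta_J\cap[\M_{\Xi_J}]^\vir\bigr).
\end{equation}
Since the combs are contracted, $[\Delta_{X_J}]$ may be inserted at $(y_+,y_-)$.

\medskip\noindent\textbf{Step 3: replace $p\pi\tau$ by $\varpi\pi$.}
Let $t_1,\dots,t_s$ be the lengths of the spine edges and of the legs $y_\pm$. They do not occur in \eqref{eq:rcomb}, and $W_J$ is $t_1\cdots t_s$ times a function independent of them. So $S_J=S_0\times\Opt^s$, and the class being pushed forward in \eqref{eq:step2} has the form $\xi\boxtimes[\Opt^s]$.

Forgetting all comb legs except $y_\pm$ gives a map $S_J\to\M_\Gamma^\st$. It differs from $\pi\tau$ only in that the two legs are lengthened by sums of the $t_i$. This lengthening makes sense on all of $S_0\times\A^s$, and over $(1,\dots,1)\in\A^s$ it does nothing.

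For a model $Z'$ of $\M^\st_\Gamma$, push $\xi\boxtimes[\A^s]$ forward to $\CH_*(Z'\times\A^s)$. By homotopy invariance, its Gysin restrictions over $(0,\dots,0)$ and $(1,\dots,1)$ are equal. These restrictions are the components on $Z'$ of the two pushforwards of $\xi\boxtimes[\Opt^s]$. So we may replace $p\pi\tau$ by $\varpi\pi$ in \eqref{eq:step2}.

\medskip\noindent\textbf{Step 4: detect contracted tails.}
Let $\epsilon\colon\M_{\Xi_J^{\mathbf m}}\to\M_{\Xi_J}$ forget $I_+\cup I_-$. By the projection formula, it remains to prove
\begin{equation}\label{eq:step4}
\sum_{\mathbf m}c_{m_+}c_{m_-}\,\epsilon_*\bigl(\Theta_J^{\mathbf m}\cdot H^{\otimes(m_++m_-)}\cap[\M_{\Xi_J^{\mathbf m}}]^\vir\bigr)=\Theta_J\cap[\M_{\Xi_J}]^\vir .
\end{equation}

Let $A_\pm$ be the sets of legs of the two combs. Pulled back to the space of maps, the variable $\lambda_+$ of $\Theta_J^{\mathbf m}$ is the total length of the edges that cut off a genus $0$ subcurve whose markings outside $I_-$ are exactly $A_+$. Moving a marking of $I_+$ along a leg does not change this sum. Indeed, the new edge is not counted: one side contains a marking of $I_+$, and, as $\Gamma$ is stable, the other side has positive genus or contains a marking of $\Xi_J$ outside $A_+$.

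The other variables of $\Theta_J^{\mathbf m}$ do not depend on $I_+$. So $\Theta_J^{\mathbf m}$ depends on the markings in $I_+$ through a single PL factor, which is constant along legs. The same holds for $I_-$. Lemma \ref{lem:forget}(2) replaces this factor by another one with the same properties, so we can apply it to one marking at a time. The effect is to sum over all ways of placing the markings at vertices $v$, with weight $d_v$ for each marking.

Let $P$ be the set of vertices with $d_v>0$, and put $d_U=\sum_{v\in U}d_v$ for $U\subset P$. The placements of $m$ markings that occupy exactly the set $Q\subset P$ have total weight $\sum_{U\subset Q}(-1)^{|Q\setminus U|}d_U^m$. Now $\sum_mc_md_U^m=\binom{d_U}d$ is $1$ for $U=P$ and $0$ otherwise. So, after summing over $m_\pm$, only $Q=P$ contributes, and it has weight $1$.

When every vertex of $P$ is occupied, only contracted subcurves are counted. Hence the variables $\lambda_\pm$ become the functions $\lambda_\pm$ of Section \ref{sec:tropcomb}. If either of these is zero, the resulting function and $\Theta_J$ both vanish. If both are positive, every edge counted by one of the other variables lies inside one of the two contracted tails. Those variables then also agree with the ones in Section \ref{sec:tropcomb}. The resulting function is therefore $\Theta_J$. This proves \eqref{eq:step4}, and with it the theorem.\qed

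\subsection{The pierced gluing map}\label{sec:full}
Let $\Gamma'$ be obtained from $\Gamma$ by adding a marking $x$ to the component carrying $q_-$. Let $i'\colon\partial_{\Gamma'}\to\M^\st_{g,n+1}$ be the corresponding strict map. On $\partial_{\Gamma'}$, let $\eta$ be the length of the edge of the normalised curve that cuts off a rational tail with markings $\{q_-,x\}$.

On the divisor $\{\eta>0\}$ the marking $x$ lies on a rational bridge. Deleting this bridge, and regarding its two edges as legs, gives a map $\kappa\colon\{\eta>0\}\to\M_\Gamma^\st$.

\begin{proposition}\label{prop:full}
In $\LogCH_*(\M_\Gamma^\st)$ we have
\[
\gl^!\LogGW(\Lambda,\gamma)=\kappa_*\bigl(\eta\cap (i')^!\LogGW(\Lambda',\gamma\otimes1)\bigr).
\]
In particular, for the loop gluing map, Theorem \ref{thm:B} expresses this class through the genus $g-1$ classes of $X$.
\end{proposition}
\begin{proof}
Let $\bar\pi\colon C^\st\to\M^\st_{g,n}$ be the universal curve. Let $\nu\colon\M^\st_\Gamma\to C^\st$ be the strict map given by the glued node, so that $\gl^!=\nu^!\bar\pi^*$. Near the node, the map $\bar h\colon\M^\st_{g,n+1}\to C^\st$ only forgets the length of $x$. The node is cut out by the lengths of the two edges of the bridge. So the right hand side is $\nu^!\bar h_*\LogGW(\Lambda',\gamma\otimes1)$.

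It therefore suffices to show that $\bar h_*\LogGW(\Lambda',\gamma\otimes1)=\bar\pi^*\LogGW(\Lambda,\gamma)$ away from the markings. By Lemma \ref{lem:forget}(1), the left side is there the pushforward of $\pi_C^*(\gamma\cap[\M_\Lambda]^\vir)$ along $C\to C^\st$. Models that are log curves over models of the base are cofinal. On compatible models of this kind, $C$ maps to the pullback of $C^\st$ by contracting trees of rational components. Such a contraction pushes flat pullbacks forward to flat pullbacks. Flat base change completes the proof.
\end{proof}

\appendix
\section{Example calculation}\label{sec:example}

Let $X$ be a smooth projective curve with boundary a single point $D$, and let $\gl$ be the loop gluing map. We take
\[
\Lambda=\bigl(g=1,\ \beta=0,\ (2,-2)\bigr),\qquad\Xi=\bigl(g=0,\ \beta=0,\ (2,-2,1,-1)\bigr),
\]
and call the markings $p_1,p_2,q_+,q_-$. Both $\gl^![\M_\Lambda]^\vir$ and $[\M_\Xi]^\vir$ are zero-cycles. The $\Xi$-component of \eqref{eq:HHS} is $0=0$.

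\begin{proposition}\label{prop:example}
The restriction of $\gl^![\M_\Lambda]^\vir$ to $\M_{\Lambda|\Xi}$ has degree $\frac12$. On the other hand, suppose we are given homomorphisms
\[
\LogCH_*(S)\to\LogCH_*(S\times_{X\times X}X)
\]
for all strict closed substacks $S\subset\M_\Xi$, commuting with pushforward along inclusions. Then they send $[\M_\Xi]^\vir$ to $0$.
\end{proposition}
\begin{proof}
In genus $0$ and class $0$ there are no obstructions, so $\M_\Xi\to\cB_\Xi$ is smooth. Balancing determines all slopes, so a tropical map is given by its lengths and one height. For each of the four stable graphs there is exactly one cone outside the boundary. Its preimage in $\M_\Xi$ is the corresponding stratum of $\Mbar_{0,4}$, the map to $X$ being constant with value $D$.

We compute the degree using Theorem \ref{thm:A} and Lemma \ref{lem:diag}. The evaluation maps are constant, so both $[\Delta_X]$ and $z_-=\ev_-^*D$ act by zero. The required degree is therefore that of
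\[
\bigl(z_--\min(z_+,z_-)\bigr)\cap[\M_\Xi]_{F_\Xi}=(z_--z_+)^+\cap[\M_\Xi]_{F_\Xi}.
\]
The inequality $z_->z_+$ can hold only for the graph with $p_2,q_+$ on one vertex and $p_1,q_-$ on the other. If the edge has length $\ell$, then $z_--z_+=\ell-\ell_+-\ell_-$. Where this is positive we have $r_-=z_-\ge z_+\ge\ell_+$, and so
\[
(z_--z_+)^+F_\Xi=\tfrac12\,(z_--z_+)\,\ell_+\ell_-\ell_1\ell_2\,z_2 .
\]
The six linear factors form a lattice basis, and they cut out a maximal cone of a subdivision. Their product is the class of the corresponding stratum, which is one reduced point. The degree is thus $\frac12$.

For the second statement, represent $[\M_\Xi]^\vir$ by a zero-cycle on a locally free model. This model is proper and surjective over $\Mbar_{0,4}\cong\mathbb P^1$. The coarse spaces of its fibres are connected unions of complete toric varieties, so its group $\CH_0$ is $\Q$. Hence $[\M_\Xi]^\vir$ is pushed forward from the strict closed point $S$ given by any one smooth curve. On $S$ we have $z_+-z_-=\ell_++\ell_->0$, so the fs fibre product $S\times_{X\times X}X$ is empty. Compatibility with pushforward from $S$ gives the result.
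\end{proof}

\begin{thebibliography}{ACGS}

\bibitem[ACGS]{ACGS} D. Abramovich, Q. Chen, M. Gross and B. Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem[AK]{AK} D. Abramovich and K. Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).

\bibitem[Beh]{Beh} K. Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. 127 (1997).

\bibitem[Bri]{Bri} M. Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, Banach Center Publ. 36 (1996).

\bibitem[Cos]{Cos} K. Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. 164 (2006).

\bibitem[Del]{Del} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).

\bibitem[FWY]{FWY} H. Fan, L. Wu and F. You, \emph{Higher genus relative Gromov--Witten theory and DR-cycles}, arXiv:1907.07133.

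\bibitem[Gro]{Gro} M. Gross, \emph{Remarks on gluing punctured logarithmic maps}, arXiv:2306.02661.

\bibitem[HHS]{HHS} L. Herr, D. Holmes and P. Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[HS]{HS} D. Holmes and P. Spelier, \emph{Logarithmic cohomological field theories}, arXiv:2308.01099.

\bibitem[Joh]{Joh} S. Johnston, \emph{Punctured log Gromov--Witten theory of log modifications and double ramification cycles with target log variety}, arXiv:2609.16602.

\bibitem[KS]{KS} K. Kato and T. Saito, \emph{Ramification theory for varieties over a perfect field}, Ann. of Math. 168 (2008).

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998).

\bibitem[Man]{Man} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

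\bibitem[MR]{MR} D. Maulik and D. Ranganathan, \emph{Gromov--Witten theory, degenerations, and the tautological ring}, arXiv:2510.04779.

\bibitem[PRSS]{PRSS} R. Pandharipande, D. Ranganathan, J. Schmitt and P. Spelier, \emph{Logarithmic tautological rings of the moduli spaces of curves}, arXiv:2410.22546.

\bibitem[Spe]{Spe} P. Spelier, \emph{Splitting formulas for the logarithmic double ramification cycle}, arXiv:2504.09726.

\bibitem[Wu]{Wu} Y. Wu, \emph{Splitting of Gromov--Witten invariants with toric gluing strata}, arXiv:2103.14780.

\bibitem[You]{You} F. You, \emph{Gromov--Witten invariants of root stacks with mid-ages and the loop axiom}, arXiv:2003.09838.

\end{thebibliography}

\end{document}
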